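\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tilt}{tilt}
\DeclareMathOperator{\rmod}{mod}
\newcommand{\stilt}{\textup{s}\tau\textup{-tilt}\,}
\newcommand{\bL}{{\bar\Lambda}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sm}[1]{{\begin{smallmatrix}#1\end{smallmatrix}}}

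\begin{document}

\title[Duplicated algebras via the Auslander--Reiten translation]{Tilting over duplicated algebras via the Auslander--Reiten translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berggren and Serhiyenko proved that the support $\tau$-tilting poset of a finite dimensional algebra $\Lambda$ is isomorphic to the tilting poset of its duplicated algebra $\bL$. We give a short proof that uses nothing from $\tau$-tilting theory beyond the definitions. A $\bL$-module has projective dimension at most one exactly when its Auslander--Reiten translate is a $\Lambda$-module. The bijection is therefore supplied by the translations of the two algebras, and one application of the Auslander--Reiten formula matches the rigidity conditions. We also obtain a closed formula for the isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Tilting modules, which go back to Brenner and Butler \cite{BB} and to Happel and Ringel \cite{HR}, are a basic means of comparing module categories. The tilting modules over an algebra $\Lambda$ form a poset $\tilt\Lambda$. Adachi, Iyama, and Reiten \cite{AIR} enlarged it to the poset $\stilt\Lambda$ of support $\tau$-tilting pairs, in which every summand can be exchanged.

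The enlarged poset is itself a tilting poset. Assem, Br\"ustle, Schiffler, and Todorov \cite{ABST} treated hereditary algebras, in the language of cluster categories, and the general statement is the main theorem of Berggren and Serhiyenko \cite[Theorem 1.1]{BS}.

\begin{thm}\label{thm:intro}
For every finite dimensional algebra $\Lambda$, with duplicated algebra $\bL=\begin{bsmallmatrix}\Lambda&0\\ D\Lambda&\Lambda\end{bsmallmatrix}$, the posets $\stilt\Lambda$ and $\tilt\bL$ are isomorphic.
\end{thm}

The proof in \cite{BS} builds a map $\bar F$ by modifying projective presentations. It checks injectivity, surjectivity, and each rigidity condition in turn, and then uses the $\tau$-tilting reduction of Jasso \cite{J} to compare the orders. A shorter route is provided by earlier work of Iyama and Zhang \cite[Theorem 4.5]{IZ}. For an algebra $A$ with a faithful projective-injective module $eA$, they show that $-\otimes_A A/AeA$ is a bijection from $\tilt A$ to $\stilt (A/AeA)$, and this applies to $A=\bL$. They identify $\tilt A$ with the set of support $\tau$-tilting modules containing $eA$, and then also apply $\tau$-tilting reduction. That theorem in turn rests on the correspondence with functorially finite torsion classes, on Bongartz completions of $\tau$-rigid modules, and on the description of $\tau$-perpendicular categories as module categories.

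In this article we prove Theorem~\ref{thm:intro} without any of these results, quoting only the textbook facts in Lemmas~\ref{lem:AR} and~\ref{lem:tilt}. The idea is that a $\Lambda$-module can be written in two ways. It is $\tau_\bL X$ for a unique $\bL$-module $X$ of projective dimension at most one without projective summands. It is also $\tau_\Lambda M\oplus\nu_\Lambda P$ for a unique $\Lambda$-module $M$ without projective summands and a unique projective $P$. So $X\leftrightarrow(M,P)$ is a bijection from the outset. A short computation shows that $M$ is the largest quotient of $X$ lying in $\rmod\Lambda$, and both rigidity and the order are read off from this.

Several ingredients have precedents. Passing to this quotient is the map used in \cite{IZ} and in \cite[Theorem 5.11]{BS}. The module $\tau M\oplus\nu P$ appears in the passage from $\tau$-tilting to $\tau^{-1}$-tilting in \cite[Section 2.2]{AIR}. For hereditary $\Lambda$, it is shown in \cite[Section 2]{ABST}, by the criterion we use here, that $\pd_\bL\tau_\bL^{-1}N\leq1$ for $N\in\rmod\Lambda$; the formula $\tau_\bL^{-1}\nu_\Lambda P\cong\Omega_\bL^{-1}P$ is also proved there. Our comparison of the orders is a standard extension argument, as in \cite[Corollary 5.10]{BS}. What we add is the use of $\tau_\bL$ to produce the bijection itself.

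Section 2 fixes notation and lists the facts that we quote. Section 3 constructs a bijection $\Phi$ between modules and pairs. In Section 4 we deduce Theorem~\ref{thm:intro}, and afterwards check that the inverse of $\Phi$ is the map $\bar F$.

\section{Background}

Algebras are finite dimensional over an algebraically closed field $k$, and $D=\Hom_k(-,k)$. For an algebra $A$, we write $\rmod A$ for its finite dimensional right modules and $\proj A$ for the projective ones. All bijections are between isomorphism classes. Given a module $M$, the classes $\add M$ and $\Fac M$ consist of the summands and of the quotients of the modules $M^n$. The number of nonisomorphic indecomposable summands of $M$ is $|M|$, and $M$ is \emph{basic} if none of them is repeated.

Let $\nu_A=D\Hom_A(-,A)$ be the Nakayama functor. By definition $\tau_AM=\ker\nu_Af$ for a minimal projective presentation $f$ of $M$. An arbitrary map $f$ in $\proj A$ is the direct sum of a minimal presentation of $\coker f$, an isomorphism, and a map $P\to0$, as one sees by splitting off projective covers of its cokernel and its image. Hence
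\begin{equation}\label{eq:pres}
\ker\nu_Af\cong\tau_A(\coker f)\oplus\nu_AP\quad\text{for some }P\in\proj A.
\end{equation}

\begin{lemma}[{\cite[Sections III.2 and IV.2]{ASS}}]\label{lem:AR}
Let $M,N\in\rmod A$ and $P\in\proj A$.
\begin{itemize}
\item[(a)] $\tau_A$ is a bijection from the modules without projective summands to the modules without injective summands, and $\nu_A$ is a bijection from the projective modules to the injective modules.
\item[(b)] $\Hom_A(N,\nu_AP)\cong D\Hom_A(P,N)$, naturally in $N$ and $P$.
\item[(c)] $\pd_AM\leq1$ if and only if $\Hom_A(DA,\tau_AM)=0$.
\item[(d)] If $\pd_AM\leq1$, then $D\Ext^1_A(M,N)\cong\Hom_A(N,\tau_AM)$.
\end{itemize}
\end{lemma}

\subsection{Tilting}
The two posets to be compared are defined as follows.

\begin{definition}
A basic $A$-module $T$ is \emph{tilting} if $\pd_AT\leq1$, $\Ext^1_A(T,T)=0$, and $|T|=|A|$. These modules form the poset $\tilt A$, where $T\leq T'$ means $\Fac T\subseteq\Fac T'$.
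\end{definition}

\begin{lemma}[{\cite[Theorem VI.2.5 and Corollary VI.4.4]{ASS}}]\label{lem:tilt}
If $T$ is tilting, then $\Fac T=\{N\mid\Ext^1_A(T,N)=0\}$. In particular, $\Fac T$ contains the injective modules and is closed under extensions.
\end{lemma}

\begin{definition}
A \emph{pair} $(M,P)$ over $A$ consists of $M\in\rmod A$ and $P\in\proj A$. It is \emph{$\tau$-rigid} if $\Hom_A(M,\tau_AM)=0$ and $\Hom_A(P,M)=0$. It is \emph{support $\tau$-tilting} if in addition $M$ and $P$ are basic and $|M|+|P|=|A|$. The support $\tau$-tilting pairs form the poset $\stilt A$, where $(M,P)\leq(M',P')$ means $\Fac M\subseteq\Fac M'$.
\end{definition}

Direct sums of pairs are taken componentwise. Thus the indecomposable pairs are $(M,0)$ and $(0,P)$ with $M$ and $P$ indecomposable.

\subsection{Duplicated algebra}
Fix an algebra $\Lambda$, and set
\[
\bL=\begin{bmatrix}\Lambda&0\\ D\Lambda&\Lambda\end{bmatrix},\qquad e=\begin{bmatrix}0&0\\0&1\end{bmatrix}.
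\]
Let $Q$ be the basic module with $\add Q=\add e\bL$. Since $\bL/\bL e\bL=\Lambda$, we identify $\rmod\Lambda$ with the $\bL$-modules $N$ such that $Ne=0$, or equivalently $\Hom_\bL(Q,N)=0$. The two rows of $\bL$ give a decomposition $\bL=\Lambda\oplus e\bL$ into right modules with no common summand. Therefore $\proj\Lambda$ consists of the projective $\bL$-modules without summands in $\add Q$, and $|\bL|=|\Lambda|+|Q|$.

\begin{lemma}\label{lem:Q}
The module $Q$ is projective-injective. A $\bL$-module $N$ lies in $\rmod\Lambda$ if and only if $\Hom_\bL(D\bL,N)=0$. In particular, no nonzero $\Lambda$-module is injective over $\bL$.
\end{lemma}

\begin{proof}
Multiplying a bottom row $(\varphi,b)$ by a left column $(a,\psi)$ and evaluating at $1$ gives the nondegenerate $\bL$-balanced pairing $\varphi(a)+\psi(b)$. Hence $e\bL\cong D(\bL(1-e))$, and
\begin{equation}\label{eq:inj}
D\bL\cong e\bL\oplus D(\bL e).
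\end{equation}
As $\bL e=e\bL e$, the idempotent $e$ acts as the identity on $D(\bL e)$, so this module lies in $\Fac Q$. Thus $Q\in\add D\bL$ and $D\bL\in\Fac Q$. It follows that $\Hom_\bL(D\bL,N)=0$ if and only if $\Hom_\bL(Q,N)=0$.
\end{proof}

The largest quotient of a $\bL$-module $X$ that lies in $\rmod\Lambda$ is $RX=X\otimes_\bL\Lambda$. It fits into an exact sequence
\begin{equation}\label{eq:can}
0\to Xe\bL\to X\to RX\to0,\qquad Xe\bL\in\Fac Q.
\end{equation}
The functor $R$ is right exact, fixes $\Lambda$-modules, and kills $Q$, so it preserves projectives. For $N\in\rmod\Lambda$ we have $\Hom_\bL(X,N)=\Hom_\Lambda(RX,N)$.

\section{Construction of the map $\Phi$}

In this section we attach a pair over $\Lambda$ to each $\bL$-module of projective dimension at most one. We show that this is a bijection once summands in $\add Q$ are discarded.

\begin{lemma}\label{lem:key}
Let $X\in\rmod\bL$ have minimal projective presentation $f$. Then $\pd_\bL X\leq1$ if and only if $\tau_\bL X\in\rmod\Lambda$, and in this case $\tau_\bL X\cong\ker\nu_\Lambda(Rf)$.
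\end{lemma}

\begin{proof}
The equivalence follows from Lemmas~\ref{lem:AR}(c) and~\ref{lem:Q}. For $N\in\rmod\Lambda$ and $P\in\proj\bL$, Lemma~\ref{lem:AR}(b) gives natural isomorphisms
\[
\Hom_\bL(N,\nu_\bL P)\cong D\Hom_\bL(P,N)=D\Hom_\Lambda(RP,N)\cong\Hom_\Lambda(N,\nu_\Lambda RP).
\]
Taking the kernels of the maps induced by $f$ yields $\Hom_\bL(N,\tau_\bL X)\cong\Hom_\Lambda(N,\ker\nu_\Lambda(Rf))$, naturally in $N$. If $\tau_\bL X$ is a $\Lambda$-module, then Yoneda's lemma in $\rmod\Lambda$ gives the claim.
\end{proof}

\begin{definition}\label{def:Phi}
Let $\pd_\bL X\leq1$. The map $Rf$ above is a projective presentation of $RX$, so by \eqref{eq:pres} there is $P_X\in\proj\Lambda$ with
\begin{equation}\label{eq:key}
\tau_\bL X\cong\tau_\Lambda RX\oplus\nu_\Lambda P_X.
\end{equation}
We set $\Phi(X)=(RX,P_X)$.
\end{definition}

By the Krull--Schmidt theorem, \eqref{eq:key} determines $P_X$. Hence $\Phi$ preserves direct sums, $\Phi(Q)=(0,0)$, and $\Phi(P)=(P,0)$ for $P\in\proj\Lambda$. Let $\cP$ be the class of $\bL$-modules of projective dimension at most one without summands in $\add Q$.

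\begin{prop}\label{prop:bij}
The map $\Phi$ is a bijection from $\cP$ to the set of all pairs over $\Lambda$.
\end{prop}

\begin{proof}
If $X$ has no projective summand, then neither does $RX$, because such a summand would be a projective $\bL$-module and a quotient of $X$. So we have maps
\[
\left\{\begin{matrix}X\in\cP\text{ without}\\ \text{projective summands}\end{matrix}\right\}
\xrightarrow{\ \Phi\ }
\left\{\begin{matrix}\text{pairs }(M,P),\ M\text{ without}\\ \text{projective summands}\end{matrix}\right\}
\xrightarrow{\ \tau_\Lambda M\oplus\nu_\Lambda P\ }
\rmod\Lambda.
\]
The second map is bijective by Lemma~\ref{lem:AR}(a) for $\Lambda$. The composite is $\tau_\bL$ by \eqref{eq:key}. It is bijective by Lemma~\ref{lem:AR}(a) for $\bL$ and the equivalence in Lemma~\ref{lem:key}, since $\Lambda$-modules have no $\bL$-injective summands. Hence the first map is bijective.

A general module in $\cP$ is uniquely $X\oplus P'$ with $X$ in the first set and $P'\in\proj\Lambda$. A general pair is uniquely $(M,P)\oplus(P',0)$ with $(M,P)$ in the second set and $P'\in\proj\Lambda$. Since $\Phi(X\oplus P')=\Phi(X)\oplus(P',0)$, the result follows.
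\end{proof}

\begin{example}\label{ex:A3}
We take the algebra of \cite[Example 3.9]{BS}, where the Auslander--Reiten quivers are drawn. Here $\Lambda$ is given by the bottom row of the quiver below with $\alpha\beta=0$, and the whole quiver is that of $\bL$.
\[
\xymatrix@R=16pt{
1^\bullet\ar[r]&2^\bullet\ar[r]\ar[dl]&3^\bullet\ar[dl]\\
1\ar[r]_\alpha&2\ar[r]_\beta&3}
\]
Besides the three projective $\Lambda$-modules, $\cP$ contains five indecomposable modules, one for each indecomposable $\Lambda$-module in the middle row of the table.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|ccccc}
X&\sm{2}&\sm{3^\bullet\,1\\2}&\sm{2^\bullet\\3^\bullet}&\sm{3^\bullet}&\sm{3^\bullet\\2\;}\\ \hline
\tau_\bL X&\sm{3}&\sm{2}&\sm{1}&\sm{1\\2}&\sm{2\\3}\\ \hline
\Phi(X)&(\sm{2},0)&(\sm{1},0)&(0,P(1))&(0,P(2))&(0,P(3))
\end{array}
\]
The last three columns are those in which $\tau_\bL X$ is an injective $\Lambda$-module.
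\end{example}

\section{Tilting modules as support $\tau$-tilting pairs}

In this section we restrict $\Phi$ to tilting modules and obtain Theorem~\ref{thm:intro}. We then describe the inverse map.

\subsection{The map $\Phi$ on tilting modules}
All of the rigidity conditions are handled by one computation.

\begin{lemma}\label{lem:rigid}
Let $X\in\cP$. Then $\Ext^1_\bL(X,X)=0$ if and only if $\Phi(X)$ is $\tau$-rigid.
\end{lemma}

\begin{proof}
Write $\Phi(X)=(M,P)$, so that $M=RX$. By Lemma~\ref{lem:AR}(d), formula \eqref{eq:key}, and Lemma~\ref{lem:AR}(b),
\begin{align*}
D\Ext^1_\bL(X,X)\cong\Hom_\bL(X,\tau_\bL X)&\cong\Hom_\Lambda(M,\tau_\Lambda M\oplus\nu_\Lambda P)\\
&\cong\Hom_\Lambda(M,\tau_\Lambda M)\oplus D\Hom_\Lambda(P,M).\qedhere
\end{align*}
\end{proof}

We can now prove Theorem~\ref{thm:intro} in the following form.

\begin{thm}\label{thm:main}
The map $\Phi:\tilt\bL\to\stilt\Lambda$ is an isomorphism of posets.
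\end{thm}

\begin{proof}
If $T$ is tilting, then the injective module $Q$ lies in $\Fac T$ by Lemma~\ref{lem:tilt}. Being projective, it is a summand of $T$. As $Q$ is projective-injective and $|\bL|=|\Lambda|+|Q|$, the tilting modules are therefore exactly the modules $X\oplus Q$ where
\[
X\in\cP\text{ is basic},\qquad|X|=|\Lambda|,\qquad\Ext^1_\bL(X,X)=0.
\]
Let $X\in\cP$ and write $\Phi(X\oplus Q)=\Phi(X)=(M,P)$. The bijection of Proposition~\ref{prop:bij} preserves direct sums, so it matches indecomposable modules with indecomposable pairs. Hence $|X|=|M|+|P|$, and $X$ is basic if and only if $M$ and $P$ are. Together with Lemma~\ref{lem:rigid}, this shows that $\Phi$ is a bijection from $\tilt\bL$ to $\stilt\Lambda$.

Now let $T,T'\in\tilt\bL$. If $T\in\Fac T'$, then $RT\in\Fac RT'$ because $R$ is right exact. Conversely, suppose that $RT\in\Fac RT'$. Both $RT'$ and $Q$ lie in $\Fac T'$, and hence so do both ends of the sequence \eqref{eq:can} for $T$. Then $T\in\Fac T'$ by Lemma~\ref{lem:tilt}. Thus $T\leq T'$ if and only if $\Phi(T)\leq\Phi(T')$.
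\end{proof}

\subsection{The inverse of $\Phi$}
The proof of Theorem~\ref{thm:intro} is complete, and we finish by comparing it with the earlier results. In \cite[Definitions 3.1 and 4.8]{BS} one sets
\[
\bar F(M,P)=F(M)\oplus\Omega^{-1}_\bL P\oplus Q.
\]
Here $\Omega_\bL^{-1}$ is the cosyzygy. The module $F(M)$ is obtained by deleting the projective-injective summands from the cokernel of the map $P^1\to P^0\oplus I^1$, whose components are a minimal projective presentation of $M$ and an injective envelope in $\rmod\bL$.

\begin{corollary}\label{cor:inverse}
Let $(M,P)\in\stilt\Lambda$, and let $M_{\textup{pr}}$ be a maximal projective summand of $M$. The tilting module corresponding to $(M,P)$ under $\Phi$ is
\[
\tau_\bL^{-1}(\tau_\Lambda M\oplus\nu_\Lambda P)\oplus M_{\textup{pr}}\oplus Q,
\]
and it is isomorphic to $\bar F(M,P)$.
\end{corollary}

\begin{proof}
The formula is read off from the proof of Proposition~\ref{prop:bij}. For the second claim, let $f:P^1\oplus P\to P^0$ be the minimal presentation of $M$, extended by zero on $P$. Let $g:P^1\oplus P\to I$ be an injective envelope in $\rmod\bL$. The socle of $I$ is killed by $e$, so $I\in\add Q$ by \eqref{eq:inj}. The map $h=\begin{bsmallmatrix}f\\g\end{bsmallmatrix}$ is injective. It is radical, because $f$ is radical and $P^1\oplus P$ has no summand in $\add Q$. So $h$ is a minimal projective resolution of $C=\coker h$.

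Since $Rh=f$, we have $RC\cong M$, and Lemma~\ref{lem:key} gives $\tau_\bL C\cong\ker\nu_\Lambda f=\tau_\Lambda M\oplus\nu_\Lambda P$. Thus $\Phi(C)=(M,P)$. The projective-injective modules are those in $\add Q$ by Lemma~\ref{lem:Q}, and deleting them from $C$ leaves $F(M)\oplus\Omega_\bL^{-1}P$. This is therefore the module in $\cP$ that $\Phi$ sends to $(M,P)$.
\end{proof}

\begin{example}
In Example~\ref{ex:A3}, take $(M,P)=(\sm{1}\oplus\sm{3},P(2))$. Then $\tau_\Lambda M\oplus\nu_\Lambda P=\sm{2}\oplus\sm{1\\2}$ and $M_{\textup{pr}}=\sm{3}$. The table gives the tilting module $\sm{3^\bullet\,1\\2}\oplus\sm{3^\bullet}\oplus\sm{3}\oplus Q$.
\end{example}

\begin{remark}
The argument also proves the theorem of Iyama and Zhang, including the order. Replace $\bL$ by an algebra $A$ with an idempotent $e$ such that $eA$ is faithful and injective, and put $\Lambda=A/AeA$. Faithfulness gives $DA\in\Fac eA$, so Lemma~\ref{lem:Q} still holds. The projective $A$-modules without summands in $\add eA$ now correspond bijectively to $\proj\Lambda$ through $R$. The only step that needs a new argument is the first sentence in the proof of Proposition~\ref{prop:bij}. Suppose that $X\in\cP$ maps onto a nonzero projective $\Lambda$-module $RP$, with projective cover $P$ over $A$. Then $\Ext^1_A(X,PeA)=0$, since $\pd_AX\leq1$ and $PeA$ is a quotient of an injective module. So the surjection $X\to RP$ lifts to a surjection $X\to P$, and $X$ has a projective summand.
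\end{remark}

\end{document}
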